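\documentclass[10pt]{amsart}

\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\title[Decoding from a Single Matrix]{Decoding Rauzy Induction from a Single Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{main}{Main Theorem}
\newtheorem*{mainlem}{Main Lemma}
\newtheorem{ques}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CCC}{\mathcal{C}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\EEE}{\mathcal{E}}
\newcommand{\III}{\mathcal{I}}
\newcommand{\TTT}{\mathcal{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\irr}{\mathfrak{S}^0}

\begin{document}

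\begin{abstract}
Inducing an interval exchange transformation on a suitable sub-interval produces a square visitation matrix. Answering questions of A.\ Bufetov, W.\ A.\ Veech and J.\ Fickenscher proved that an infinite sequence of such matrices determines the initial permutation. We find exactly what one matrix determines. Every visitation matrix determines its return words up to a simultaneous cyclic shift, and the permutations that produce it can be read from these words. In particular, a single matrix with a positive column determines the permutation. So does the product matrix of a $\lfloor\log_2 n\rfloor$-complete Rauzy path on $n$ intervals, and this bound is optimal. We also give an algorithm that recognizes and decodes visitation matrices.
\end{abstract}

\maketitle

\section{Introduction}

An interval exchange transformation (IET) $T$ cuts an interval $I$ into pieces $I_1,\dots,I_n$ of lengths $\lambda_1,\dots,\lambda_n$ and reassembles them in the order given by a permutation $\pi$. Suppose that a sub-interval $J$ splits into consecutive intervals $J_1,\dots,J_n$, and that all points of $J_j$ visit the same sequence $w_j$ of pieces before they return to $J$. We then call the induction on $J$ \emph{admissible} and call $w_1,\dots,w_n$ its \emph{return words}. The \emph{visitation matrix} $B$ forgets the order of the visits: $B_{aj}$ is the number of times the letter $a$ occurs in $w_j$.

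A step of Rauzy induction \cite{Rau} is an admissible induction, as is a step of Zorich's acceleration \cite{Zor}. Performing inductions in succession multiplies their matrices. The admissible inductions are exactly the finite compositions of left and right Rauzy steps \cite{DP,Fic17}.

\begin{ques}[A. Bufetov]\label{QBuf}
Do the matrices of an infinite sequence of Rauzy steps determine the initial permutation? Do they still determine it if they are grouped into consecutive blocks and only the product of each block is given?
\end{ques}

W.\ A.\ Veech \cite{Vee} showed that the answer to the first part is yes. J.\ Fickenscher \cite{Fic17} did the same for the second part, and for every infinite sequence of admissible inductions. His proof waits until two competing permutations recur simultaneously and then applies Perron--Frobenius theory to the resulting cycle.

Fickenscher later obtained a finite version for individual steps \cite{Fic23}. A Rauzy path is \emph{complete} if each row of its product matrix has at least two non-zero entries, and \emph{$C$-complete} if it is a concatenation of $C$ complete paths. He gave an algorithm that finds $\pi$ from the list of all Rauzy or Zorich matrices along a $\lfloor\log_2n\rfloor$-complete path. For each $n\geq4$ he also constructed a $(\lfloor\log_2n\rfloor-1)$-complete list of Rauzy matrices with more than one initial permutation \cite[Main Theorems 1 and 2]{Fic23}.

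These theorems take as input either an infinite sequence of products or a factorization into elementary steps. We assume neither.

\begin{ques}\label{QOne}
Given one visitation matrix $B$, which inductions and which permutations produce it?
\end{ques}

There is one evident ambiguity. If all return words begin with the same letter, then replacing $J$ by $TJ$ moves this letter to the end of each word and leaves $B$ unchanged. After finitely many such shifts the words no longer have a common first letter, and we call them \emph{normalized}. Our first result says that $B$ loses no other information about the words. As in \cite{Fic17}, inductions are taken of IET's that satisfy Keane's condition.

\begin{main}\label{M1}
Two admissible inductions with the same visitation matrix have the same normalized return words, even if their permutations differ. If both sub-intervals begin at $0$, as in Rauzy induction, then the return words agree without normalization.
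\end{main}

Call two distinct letters \emph{linked} if there is a word $v$, possibly empty, such that every occurrence of either letter in a return word is followed by $v$ and then by the end of that word. By Main Theorem \ref{M1} and Section \ref{SSecLinked}, this relation depends only on $B$. It completes the answer to Question \ref{QOne}.

\begin{main}\label{M2}
Let $B$ be the visitation matrix of an admissible induction with initial permutation $\pi$, and let $\tilde\pi$ be irreducible. Then $B$ is also the visitation matrix of an admissible induction with initial permutation $\tilde\pi$ if and only if
$$\pi(a)<\pi(b)\iff\tilde\pi(a)<\tilde\pi(b)$$
for all letters $a,b$ that are not linked.
\end{main}

\begin{cor}\label{CorUnique}
The matrix $B$ determines $\pi$ unless the sum of two of its rows has all entries in $\{0,1\}$. In particular, $B$ determines $\pi$ in each of the following cases:
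\begin{enumerate}
\item some column of $B$ is positive,
\item $|J|<\lambda_a+\lambda_b$ for all $a\neq b$,
\item $B$ is a product of at least $\lfloor\log_2n\rfloor$ non-negative integer $n\times n$ matrices, each having at least two non-zero entries in every row.
\end{enumerate}
\end{cor}

The intervals in an infinite sequence of admissible inductions have lengths tending to zero \cite[Appendix A]{Fic17}, so case (2) contains both main theorems of \cite{Fic17}. Case (3) shows that the threshold of \cite{Fic23} remains valid when the whole list of matrices is replaced by its product. The examples of \cite{Fic23} show that the bound in (3) cannot be lowered for any $n\geq4$.

The proof is constructive.

\begin{main}\label{M3}
There is an algorithm that decides whether a non-negative integer matrix $B$ is the visitation matrix of an admissible induction. If it is, the algorithm outputs the normalized return words and a permutation that produces $B$. Its running time is polynomial in $n$ and the sum of the entries of $B$.
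\end{main}

The sum of the entries is the total length of the words in the output. We do not claim a bound that is polynomial in its logarithm.

For $n=2$, Main Theorem \ref{M1} reduces to the classical fact, going back to Nielsen, that invertible substitutions on two letters with the same matrix are conjugate; see \cite[Theorem 2.6]{BFS}. For general $n$ we use the rows of $B^{-1}$ to write down coboundaries of monotone functions, and then apply the equality case of the rearrangement inequality. The finite problem that results is a form of the inversion problem for the sweep maps of D.\ Armstrong, N.\ Loehr and G.\ Warrington \cite{ALW}, which was solved by H.\ Thomas and N.\ Williams \cite{TW}. The iteration in our algorithm is a variant of the procedures in \cite{TW} and in the work of A.\ Garsia and G.\ Xin \cite{GX}. We prove what we need about it directly. The only results on IET's that we use without proof are those of M.\ Keane in Lemma \ref{LemKeane}.

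\subsection*{Outline of Paper}

Section \ref{SecDef} fixes notation and states two basic lemmas on admissible inductions, whose proofs are in Appendix \ref{SecA}. Section \ref{SecMono} constructs the monotone functions and shows that their coboundaries determine the dynamics on a tower. In Section \ref{SecM1} we deduce Main Theorem \ref{M1} from a Main Lemma, which locates $J$ inside $I$, and then prove the Main Lemma. Section \ref{SecM2} proves Main Theorem \ref{M2} and Corollary \ref{CorUnique}. Section \ref{SecM3} describes the algorithm.

\section{Definitions}\label{SecDef}

Throughout, $n\geq2$ and the \emph{letters} are $1,\dots,n$. The intervals on which we exchange or induce have the form $[p,q)$ with $p<q$. We write $|J|$ for the length of an interval or of a word, and $J^\circ$ for the interior of an interval. For a statement $P$, $\chi(P)$ is $1$ if $P$ holds and $0$ otherwise.

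\subsection{Interval Exchange Transformations}

A permutation $\pi$ of the letters is \emph{irreducible} if $\pi\{1,\dots,k\}\neq\{1,\dots,k\}$ for $1\leq k<n$. Let $\irr_n$ be the set of these. For $\pi\in\irr_n$ and $\lambda\in\RR_+^n$ put
$$\beta_a=\lambda_1+\dots+\lambda_a,\qquad I_a=[\beta_{a-1},\beta_a),\qquad I=[0,\beta_n),$$
where $\beta_0=0$. The IET $T=\III_{\pi,\lambda}$ is the bijection of $I$ that translates each $I_a$ so that $TI_a$ is in position $\pi(a)$ from the left. Let $\alpha(x)$ be the letter with $x\in I_{\alpha(x)}$. Let
$$\DDD=\{\beta_1,\dots,\beta_{n-1}\},$$
and let $\EEE$ be the set of endpoints of the intervals $TI_a$, including $0$ and $\beta_n$. Then $T\DDD\subseteq\EEE$, and $T^{-1}(0)\in\DDD$ by irreducibility.

We say that $T$ is \emph{i.d.o.c.}, or satisfies Keane's condition, if the orbits of the points of $\DDD$ are infinite and pairwise disjoint.

\begin{lem}[Keane \cite{Kea}]\label{LemKeane}
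Let $\pi\in\irr_n$. If the entries of $\lambda$ are rationally independent, then $\III_{\pi,\lambda}$ is i.d.o.c. If $\III_{\pi,\lambda}$ is i.d.o.c., then every forward orbit and every backward orbit is dense.
\end{lem}

\subsection{Admissible Inductions and Return Words}

Let $J=[p,q)\subseteq I$. If $x\in J$ first returns to $J$ at time $r\geq1$, its \emph{return word} is $\alpha(x)\alpha(Tx)\cdots\alpha(T^{r-1}x)$.

\begin{defn}
A \emph{tower system} for an IET $T$ consists of points $p=z_0<z_1<\dots<z_n=q$ and words $w_1,\dots,w_n$ such that
\begin{enumerate}
\item every point of $J_j=[z_{j-1},z_j)$ has return word $w_j$ to $J=[p,q)$, and
\item the \emph{floors} $T^tJ_j$, $0\leq t<|w_j|$, $1\leq j\leq n$, cover $I$.
\end{enumerate}
Its \emph{visitation matrix} $B$ has $B_{aj}$ equal to the number of occurrences of $a$ in $w_j$. We write $b_j$ for column $j$ of $B$. An \emph{admissible induction} $(T,J)$ is a tower system for an i.d.o.c.\ IET.
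\end{defn}

For i.d.o.c.\ $T$, condition (2) follows from Lemma \ref{LemKeane}, so this is the notion of admissibility used in \cite{Fic17}. The floors are pairwise disjoint. Each is a translate of some $J_j$ and lies in a single $I_a$. Hence $\lambda=B\mu$, where $\mu_j=|J_j|$.

The next two lemmas are of a standard kind; compare \cite{Rau,DP}. They are proved in Appendix \ref{SecA}.

\begin{lem}\label{LemResize}
Suppose that $\III_{\pi,\lambda}$ has a tower system with words $w_j$ and matrix $B$. Then for every $\mu\in\RR_+^n$ the IET $\III_{\pi,B\mu}$ has a tower system with the same words and with $|J_j|=\mu_j$.
\end{lem}

\begin{defn}
Let $y_0,\dots,y_l$, $l\geq0$, satisfy $y_{t+1}=Ty_t$ for $t<l$. This sequence is
\begin{itemize}
\item a \emph{forward segment} of $y_0$ if $y_l\in\DDD$ and $y_1,\dots,y_l\notin J^\circ$,
\item a \emph{backward segment} of $y_l$ if $y_0\in\EEE$ and $y_0,\dots,y_l\notin J^\circ$.
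\end{itemize}
\end{defn}

\begin{lem}\label{LemSegments}
Let $(T,J)$ be an admissible induction. Each of $z_1,\dots,z_{n-1}$ has a forward segment, and these segments end at the $n-1$ different points of $\DDD$. Each of $z_0$ and $z_n$ has a forward segment or a backward segment.
\end{lem}

An admissible induction is \emph{normalized} if $\DDD\cap J^\circ\neq\emptyset$, or equivalently if its words do not all begin with the same letter. Otherwise $J\subseteq I_d$ for some $d$, and $w_j=dv_j$ for all $j$. In that case $(T,TJ)$ is admissible, with words $v_jd$ and the same matrix. We call this a \emph{shift}. The backward orbit of $\beta_1$ meets $J^\circ$, so finitely many shifts lead to a normalized induction.

\subsection{Linked Letters}\label{SSecLinked}

For a letter $a$, let $\TTT(a)$ be the set of words $v$ such that $av$ is a suffix of some $w_j$. It is non-empty because the floors cover $I_a$. Thus $a\neq b$ are linked exactly when $\TTT(a)=\TTT(b)$ and this set has one element.

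Different positions in a word are followed by suffixes of different lengths. Therefore
\begin{equation}\label{EqLinked}
B_{aj}+B_{bj}\leq1\quad\text{for all $j$, if $a$ and $b$ are linked.}
\end{equation}
In particular, a letter that occurs in every word is linked to no other letter. A shift moves such a letter $d$, and appends $d$ to each element of $\TTT(a)$ for $a\neq d$. So shifts do not change which letters are linked.

\section{Monotone Coboundaries}\label{SecMono}

\subsection{The Inverse Matrix}

Fix an admissible induction $(T,J)$, and for each $z_j$ fix a segment $y_0,\dots,y_l$ as in Lemma \ref{LemSegments}. Put $H_y(x)=\chi(x<y)$ and define functions on $I$ by
$$G_j=\begin{cases}
\phantom{-}\sum_{t=1}^{l}H_{y_t},&\text{for a forward segment,}\\[2pt]
-\sum_{t=0}^{l}H_{y_t},&\text{for a backward segment.}
\end{cases}$$
Each $G_j$ is monotone, and $G_1,\dots,G_{n-1}$ are non-increasing. Each $G_j$ is constant on $J$, because none of the points in its sum lies in $J^\circ$.

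\begin{lem}\label{LemInverse}
There are integer row vectors $c_0,\dots,c_n$, indexed by the letters, such that
\begin{equation}\label{EqC}
c_j(\alpha(x))=H_{z_j}(x)+G_j(x)-G_j(Tx)\quad\text{for all }x\in I.
\end{equation}
For $x\in J_k$ they satisfy
\begin{equation}\label{EqCount}
c_jb_k=\#\{0\leq t<|w_k|:T^tx<z_j\}.
\end{equation}
The matrix $B$ is invertible over $\ZZ$, and row $j$ of $B^{-1}$ is $c_j-c_{j-1}$.
\end{lem}

\begin{proof}
For $x,y\in I$ we have
$$H_y(x)-H_{Ty}(Tx)=\chi\big(\alpha(x)<\alpha(y)\big)-\chi\big(\pi(\alpha(x))<\pi(\alpha(y))\big).$$
Indeed, both sides vanish if $\alpha(x)=\alpha(y)$, and otherwise they agree term by term. So for fixed $y$ the left side depends only on $\alpha(x)$. The same is true of $H_y(x)$ when $y\in\DDD$, and of $H_y(Tx)$ when $y\in\EEE$. Let
$$\Sigma(x)=\sum_{t=0}^{l-1}\big(H_{y_t}(x)-H_{y_{t+1}}(Tx)\big).$$
The right side of \eqref{EqC} equals $H_{y_l}(x)+\Sigma(x)$ for a forward segment and $H_{y_0}(Tx)-\Sigma(x)$ for a backward segment. It therefore depends only on $\alpha(x)$, which defines $c_j$.

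Now sum \eqref{EqC} over $x,Tx,\dots,T^{|w_k|-1}x$, where $x\in J_k$. The terms with $G_j$ cancel because $G_j$ is constant on $J$, and we get \eqref{EqCount}. The only one of these points in $J$ is $x$. Hence $(c_j-c_{j-1})b_k=\chi(j=k)$.
\end{proof}

\subsection{Towers}\label{SSecTowers}

Fix $k$ and a \emph{base point} $x\in J_k$, and let $r=|w_k|$. List the points $x,Tx,\dots,T^{r-1}x$ in increasing order as $u_1<\dots<u_r$. Let $S$ be the cyclic permutation of $\{1,\dots,r\}$ that sends the index of $T^tx$ to the index of $T^{t+1}x$ for $t<r-1$, and the index of $T^{r-1}x$ to that of $x$. Here and below, \emph{cyclic} means having a single orbit. Put
$$\ell(s)=\alpha(u_s),\qquad g_j(s)=G_j(u_s).$$
We refer to these data as \emph{tower $k$}.

The function $\ell$ is non-decreasing and takes the value $a$ exactly $B_{ak}$ times. So $r$ and $\ell$ are determined by $b_k$. By \eqref{EqCount} the base point has index $o=c_0b_k+1$, and
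\begin{equation}\label{EqWord}
w_k=\ell(o)\,\ell(So)\cdots\ell(S^{r-1}o).
\end{equation}
Each $g_j$ is monotone. Since $G_j$ is constant on $J$, we have $G_j(Tu_s)=g_j(Ss)$ for every $s$. Thus \eqref{EqC} and \eqref{EqCount} give
\begin{equation}\label{EqTower}
g_j(s)-g_j(Ss)=c_j(\ell(s))-\chi(s\leq c_jb_k).
\end{equation}
If $1\leq j\leq n$ and $j\neq k$, then $c_jb_k=c_{j-1}b_k$, and so
\begin{equation}\label{EqDiff}
(g_j-g_{j-1})(s)-(g_j-g_{j-1})(Ss)=(B^{-1})_{j,\ell(s)}.
\end{equation}

\begin{lem}\label{LemSeparate}
On tower $k$, the functions $g_j-g_{j-1}$ with $1\leq j\leq n$ and $j\neq k$ separate the points of $\{1,\dots,r\}$.
\end{lem}

\begin{proof}
Suppose they all agree at $s$ and $S^ms$, where $0<m<r$. Let the column vector $v$ count the letters among $\ell(s),\ell(Ss),\dots,\ell(S^{m-1}s)$. Summing \eqref{EqDiff} gives $(B^{-1}v)_j=0$ for $j\neq k$. As $B^{-1}$ has integer entries, $v$ is an integer multiple of $b_k$. This is impossible, since the entries of $v$ sum to $m$ and those of $b_k$ sum to $r$.
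\end{proof}

\subsection{Rearrangements}

We use the rearrangement inequality in the following form. If $g$ is strictly decreasing on $\{1,\dots,r\}$, $f$ is non-increasing and $U$ is a permutation, then
\begin{equation}\label{EqRearr}
\sum_sg(s)f(Us)\leq\sum_sg(s)f(s),\quad\text{with equality only if }f\circ U=f.
\end{equation}
Indeed, if $f\circ U\neq f$ then $f(Us)<f(Us')$ for some $s<s'$, and exchanging these two values strictly increases the left side.

\begin{lem}\label{LemRigid}
Let $S,\tilde S$ be permutations of $\{1,\dots,r\}$ with $S$ cyclic, and let $g,\tilde g$ be real functions with $g-g\circ S=\tilde g-\tilde g\circ\tilde S$.
\begin{enumerate}
\item If $g$ is strictly decreasing and $\tilde g$ is non-increasing, then $g-\tilde g$ is constant and $\tilde S=S$.
\item If $g$ is non-increasing, $\tilde g$ is non-decreasing and $\tilde S$ is cyclic, then $g$ and $\tilde g$ are constant.
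\end{enumerate}
\end{lem}

\begin{proof}
(1) Square the identity $g-\tilde g=g\circ S-\tilde g\circ\tilde S$ and sum over $s$. The sums of $g^2$ and of $\tilde g^2$ cancel, leaving
$$\sum_sg(s)\tilde g(s)=\sum_sg(Ss)\tilde g(\tilde Ss)=\sum_sg(s)\tilde g(\tilde SS^{-1}s).$$
By \eqref{EqRearr}, $\tilde g\circ\tilde S=\tilde g\circ S$. Hence $g-\tilde g$ is $S$-invariant, and so constant. Then $\tilde g$ is injective, which gives $\tilde S=S$.

(2) Apply \eqref{EqRearr} with the strictly decreasing function $\theta(s)=-s$ to $g$ and to $-\tilde g$. This gives
$$0\leq\sum_s\theta(s)\big(g(s)-g(Ss)\big)=\sum_s\theta(s)\big(\tilde g(s)-\tilde g(\tilde Ss)\big)\leq0.$$
By the equality case, $g\circ S=g$ and $\tilde g\circ\tilde S=\tilde g$.
\end{proof}

\begin{cor}\label{CorRigid}
Let $S,\tilde S$ be cyclic permutations of $\{1,\dots,r\}$. For $j$ in a finite set $K$, let $g_j,\tilde g_j$ be monotone functions with $g_j-g_j\circ S=\tilde g_j-\tilde g_j\circ\tilde S$. If the $g_j$ separate points, then $S=\tilde S$ and each $g_j-\tilde g_j$ is constant.
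\end{cor}

\begin{proof}
If $g_j$ and $\tilde g_j$ are monotone in opposite directions, both are constant by Lemma \ref{LemRigid}(2). So for each $j$ there is a sign $\eps_j$ that makes both $\eps_jg_j$ and $\eps_j\tilde g_j$ non-increasing. The sum $\sum\eps_jg_j$ is strictly decreasing because the $g_j$ separate points. Lemma \ref{LemRigid}(1), applied to this sum and $\sum\eps_j\tilde g_j$, gives $S=\tilde S$. Each $g_j-\tilde g_j$ is then $S$-invariant.
\end{proof}

\section{Proof of Main Theorem 1}\label{SecM1}

We compare two admissible inductions $(T,J)$ and $(\tilde T,\tilde J)$ with the same matrix $B$. Objects that belong to the second carry a tilde. By Lemma \ref{LemInverse}, $B$ determines the vectors $c_j$ up to adding one vector to all of them. The Main Lemma removes this freedom.

\begin{mainlem}
If $(T,J)$ and $(\tilde T,\tilde J)$ are normalized, have the same visitation matrix and satisfy $|J_j|=|\tilde J_j|$ for all $j$, then $c_j=\tilde c_j$ for $0\leq j\leq n$.
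\end{mainlem}

\begin{proof}[Proof of Main Theorem \ref{M1}]
Suppose first that $c_j=\tilde c_j$ for all $j$, and consider tower $k$ of both inductions. The right side of \eqref{EqTower} is the same for both, and $g_0,\dots,g_n$ separate points by Lemma \ref{LemSeparate}. Corollary \ref{CorRigid} gives $S=\tilde S$, and then $w_k=\tilde w_k$ by \eqref{EqWord}.

If $J$ and $\tilde J$ begin at $0$, then $c_0B=\tilde c_0B=0$ by \eqref{EqCount}. So $c_0=\tilde c_0=0$, hence $c_j=\tilde c_j$ for all $j$, and the words agree.

In general, normalize both inductions. Choose $\mu\in\RR_+^n$ with rationally independent entries and apply Lemma \ref{LemResize} to both. Since $B$ is invertible over $\ZZ$, the entries of $B\mu$ are rationally independent, and the new IET's are i.d.o.c. The words have not changed, so the new inductions are normalized. The Main Lemma now gives $c_j=\tilde c_j$ for all $j$.
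\end{proof}

\begin{proof}[Proof of Main Lemma]
The two IET's have the same length vector, so they share the intervals $I_a$ and the set $\DDD$. Let $\CCC$ be the set of all points $y_t$, $t\geq1$, in the forward segments of $z_1,\dots,z_{n-1}$. These points are distinct because $T$ is i.d.o.c. By Lemma \ref{LemSegments},
$$\sum_{j=1}^{n-1}G_j=\sum_{y\in\CCC}H_y,\qquad\CCC\cap J^\circ=\emptyset,\qquad\DDD\setminus J^\circ\subseteq\CCC.$$
The same lemma shows that each point of $\DDD\cap J^\circ$ is some $z_m$ with $0<m<n$ and $G_m=0$.

\smallskip
\emph{Step 1: on tower $1$ and on tower $n$,}
\begin{equation}\label{EqGaps}
\#\big(\CCC\cap(u_s,u_{s'}]\big)=\#\big(\tilde\CCC\cap(\tilde u_s,\tilde u_{s'}]\big)\quad\text{for all }s\leq s'.
\end{equation}
Let $K=\{1,\dots,n\}$ for tower $1$, and $K=\{0,\dots,n-1\}$ for tower $n$. Write $\partial f=f-f\circ S$ and $\tilde\partial f=f-f\circ\tilde S$. By \eqref{EqDiff},
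\begin{equation}\label{EqPairs}
\partial(g_j-g_{j'})=\tilde\partial(\tilde g_j-\tilde g_{j'})\quad\text{for all }j,j'\in K.
\end{equation}
Both inductions are normalized, so there are $m,\tilde m\in\{1,\dots,n-1\}$ with $g_m=0$ and $\tilde g_{\tilde m}=0$. Taking $(j,j')=(\tilde m,m)$ gives $\partial g_{\tilde m}=\tilde\partial(-\tilde g_m)$. Here $g_{\tilde m}$ is non-increasing and $-\tilde g_m$ is non-decreasing, so $\tilde g_m$ is constant by Lemma \ref{LemRigid}(2). Taking $j'=m$ in \eqref{EqPairs} now gives $\partial g_j=\tilde\partial\tilde g_j$ for all $j\in K$.

The functions $g_j$, $j\in K$, separate points by Lemma \ref{LemSeparate}. By Corollary \ref{CorRigid}, $g_j-\tilde g_j$ is constant for each $j\in K$. Summing over $1\leq j\leq n-1$ and comparing the values at $s$ and $s'$ proves \eqref{EqGaps}.

\smallskip
\emph{Step 2: $\DDD\cap J^\circ=\DDD\cap\tilde J^\circ$.}
Both sets are non-empty. Take any $\beta$ in the first and any $\tilde\beta$ in the second. It suffices to show that $\tilde\beta\in J^\circ$ and $\beta\in\tilde J^\circ$. This is clear if $\beta=\tilde\beta$, so by symmetry assume $\tilde\beta<\beta$. On any tower, $u_s$ and $\tilde u_s$ both lie in $I_{\ell(s)}$, so they lie to the left of the same points of $\DDD$.

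On tower $1$, the base point for $T$ is to the left of $\beta$ and is the only point of its tower in $J$. It is therefore $u_{s'}$, where $s'$ is the last index with $u_{s'}<\beta$. Likewise the base point for $\tilde T$ is $\tilde u_s$, where $s\leq s'$ is the last index with $\tilde u_s<\tilde\beta$. We have $u_s<\tilde\beta$ and $\tilde u_{s'}<\beta$. Also $(u_{s'},\beta]\subseteq J^\circ$ misses $\CCC$, and $(\tilde u_s,\tilde\beta]\subseteq\tilde J^\circ$ misses $\tilde\CCC$. By \eqref{EqGaps},
$$\#\big(\CCC\cap[\tilde\beta,\beta]\big)\leq\#\big(\CCC\cap(u_s,u_{s'}]\big)=\#\big(\tilde\CCC\cap(\tilde u_s,\tilde u_{s'}]\big)\leq\#\big(\tilde\CCC\cap(\tilde\beta,\beta)\big).$$

On tower $n$, the base points are $u_{s'}$ and $\tilde u_s$, where now $s'$ is the first index with $u_{s'}\geq\beta$ and $s\leq s'$ is the first with $\tilde u_s\geq\tilde\beta$. We have $u_s\geq\tilde\beta$ and $\tilde u_{s'}\geq\beta$. Also $[\beta,u_{s'}]$ misses $\CCC$ and $[\tilde\beta,\tilde u_s]$ misses $\tilde\CCC$. Hence
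$$\#\big(\tilde\CCC\cap[\tilde\beta,\beta]\big)\leq\#\big(\tilde\CCC\cap(\tilde u_s,\tilde u_{s'}]\big)=\#\big(\CCC\cap(u_s,u_{s'}]\big)\leq\#\big(\CCC\cap(\tilde\beta,\beta)\big).$$

Adding the two inequalities shows that neither $\beta$ nor $\tilde\beta$ belongs to $\CCC\cup\tilde\CCC$. As both are in $\DDD$, both lie in $J^\circ\cap\tilde J^\circ$.

\smallskip
\emph{Step 3: conclusion.}
By Step 2 there is $\beta\in\DDD$ with $\beta=z_m=\tilde z_{\tilde m}$ for some $m,\tilde m\in\{1,\dots,n-1\}$. By \eqref{EqC},
$$c_m\circ\alpha=H_\beta=\tilde c_{\tilde m}\circ\alpha.$$
If $m=\tilde m$ we are done, because $c_j-\tilde c_j$ does not depend on $j$.

Otherwise assume by symmetry that $m<\tilde m$, and let $\eta=|J_{m+1}|+\dots+|J_{\tilde m}|$. Then $z_{\tilde m}=\beta+\eta$ and $\tilde z_m=\beta-\eta$. Write $G=G_{\tilde m}$ and $\tilde G=\tilde G_m$. By \eqref{EqC}, the identity $c_{\tilde m}-c_m=\tilde c_{\tilde m}-\tilde c_m$ becomes
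\begin{equation}\label{EqStep3}
(G-G\circ T)+(\tilde G-\tilde G\circ\tilde T)=2H_\beta-H_{\beta+\eta}-H_{\beta-\eta}.
\end{equation}
The right side is non-zero exactly on $[\beta-\eta,\beta+\eta)$. So $G$ and $\tilde G$ are not both zero. Let $Y$ be the set of points that appear in the sums defining $G$ and $\tilde G$. It contains the last point of a non-trivial forward segment. By Step 2, this point of $\DDD$ lies outside $J^\circ\cup\tilde J^\circ$, and hence outside $[\beta-\eta,\beta+\eta]$. So $\min Y<\beta-\eta$ or $\max Y>\beta+\eta$. Moreover $0\notin Y$, because the preimage of $0$ under either map is in $\DDD$, and a forward segment meets $\DDD$ only at its last point.

Suppose $y=\min Y<\beta-\eta$. On $[0,y)$ both $G$ and $\tilde G$ take their maximum values, so both brackets in \eqref{EqStep3} are non-negative. Their sum vanishes there, so each of them does. If $y$ appears in the sum for $G$, then $[0,y)$ is exactly the set where $G$ is maximal, and $T[0,y)\subseteq[0,y)$. Otherwise the same holds for $\tilde G$ and $\tilde T$. Both cases contradict the density of forward orbits.

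Suppose instead $y=\max Y>\beta+\eta$. On $[y,\beta_n)$ both $G$ and $\tilde G$ are zero, so both brackets are non-positive and again vanish. Thus $T$ or $\tilde T$ maps $[y,\beta_n)$ into itself, which is the same contradiction.
\end{proof}

\section{Proof of Main Theorem 2}\label{SecM2}

For an admissible induction $(T,J)$ and $y\in I$, let
$$\tau(y)=\alpha(y)\alpha(Ty)\cdots\alpha(T^{t-1}y),$$
where $t\geq0$ is minimal with $T^ty\in J$. This word is empty exactly when $y\in J$. Since the floors cover $I$,
\begin{equation}\label{EqTails}
\TTT(a)=\{\tau(y):y\in TI_a\}.
\end{equation}

Suppose the induction is normalized, and let $i$ be the first letter of $w_1$. Then $\beta_i\in J^\circ$. Order all finite words by appending the symbol $i+\frac12$ to each and comparing the results lexicographically. This total order $\preceq$ depends only on $i$.

\begin{lem}\label{LemOrder}
If the induction is normalized and $\pi(a)<\pi(b)$, then $v\preceq v'$ for all $v\in\TTT(a)$ and $v'\in\TTT(b)$.
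\end{lem}

\begin{proof}
By \eqref{EqTails} it is enough to show that $y<y'$ implies $\tau(y)\preceq\tau(y')$. We use induction on $|\tau(y)|$. Points to the left of $J$ have letters at most $i$, and points to its right have letters at least $i+1$. This settles the case where $y$ or $y'$ is in $J$. If neither is, then either $\alpha(y)<\alpha(y')$ and we are done, or $\alpha(y)=\alpha(y')$ and we apply the inductive hypothesis to $Ty<Ty'$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{M2}]
Suppose that both $\pi$ and $\tilde\pi$ produce $B$, and normalize the two inductions. By Main Theorem \ref{M1} they have the same words, and so the same sets $\TTT(a)$ and the same order $\preceq$. If $\pi(a)<\pi(b)$ and $\tilde\pi(a)>\tilde\pi(b)$, then Lemma \ref{LemOrder} gives $v\preceq v'\preceq v$ for all $v\in\TTT(a)$ and $v'\in\TTT(b)$. Hence $a$ and $b$ are linked.

Conversely, let $\tilde\pi\in\irr_n$ order every unlinked pair as $\pi$ does. Being equal or linked is an equivalence relation. Lemma \ref{LemOrder}, applied to the normalization, shows that each class occupies consecutive positions under $\pi$. Therefore each class occupies the same set of positions under $\tilde\pi$.

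By Lemma \ref{LemResize} we may assume that $T=\III_{\pi,\lambda}$ has rationally independent lengths, so that $\tilde T=\III_{\tilde\pi,\lambda}$ is i.d.o.c. For each class $X$, the maps $T$ and $\tilde T$ send $\bigcup_{a\in X}I_a$ onto the same interval. If $X=\{a\}$, the two maps agree on $I_a$. If $X$ is larger, $\tau$ is constant on the image interval by \eqref{EqTails}. In either case
$$\tau(\tilde Tx)=\tau(Tx)\quad\text{for all }x\in I.$$
Thus $\tau(y)=\alpha(y)\tau(\tilde Ty)$ for $y\notin J$. By induction on its length, $\tau(y)$ is also the word read by the $\tilde T$-orbit of $y$ before it enters $J$. So each $x\in J$ has the return word $\alpha(x)\tau(Tx)$ for both maps, and $(\tilde T,J)$ is admissible with matrix $B$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorUnique}]
If $B$ does not determine $\pi$, then some letters $a,b$ are linked by Main Theorem \ref{M2}, and \eqref{EqLinked} holds. This rules out a positive column. Since $\lambda=B\mu$, it also gives $\lambda_a+\lambda_b\leq|J|$. Finally, it implies that the entries of rows $a$ and $b$ add up to at most $n$. In case (3) with $C$ factors, every row sum of $B$ is at least $2^C$, and $2^{C+1}>n$.
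\end{proof}

\begin{exam}
Let $(\pi(1),\dots,\pi(4))=(4,1,2,3)$, $\lambda=(3,2,2,2)$ and $J=[0,4)$. The four unit intervals in $J$ form a tower system with
$$(w_1,w_2,w_3,w_4)=(13,\,142,\,143,\,2),\qquad
B=\begin{pmatrix}1&1&1&0\\0&1&0&1\\1&0&1&0\\0&1&1&0\end{pmatrix}.$$
Lemma \ref{LemResize} turns it into an admissible induction. The only linked letters are $2$ and $3$. So exactly two permutations produce $B$, namely $(4,1,2,3)$ and $(4,2,1,3)$.
\end{exam}

\begin{rem}
As in \cite{Fic17}, we number intervals from left to right. In \cite{Fic23} there is also a theorem for labeled permutations, where the individual matrices determine the two rows of labels up to exchanging them. That statement does not extend to products. The Rauzy steps with (winner, loser) equal to $(b,c),(c,b),(a,c),(a,b),(c,a)$ form a loop at $\binom{a\,b\,c}{c\,a\,b}$ with matrix
$$\begin{pmatrix}2&1&1\\1&2&1\\1&1&1\end{pmatrix}.$$
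Exchanging the labels $a$ and $b$ gives a loop at $\binom{b\,a\,c}{c\,b\,a}$ with the same matrix.
\end{rem}

\section{Proof of Main Theorem 3}\label{SecM3}

For a function $f$ on $\{1,\dots,r\}$, let $f^\downarrow$ be its non-increasing rearrangement. Note that $f\leq f'$ implies $f^\downarrow\leq(f')^\downarrow$.

\begin{lem}\label{LemSort}
Let $S$ be cyclic, let $g$ be a strictly decreasing integer function with $g(r)=0$, and let $\rho=g-g\circ S$. Define
$$h_0=0,\qquad h_{t+1}=\max\{h_t,(h_t-\rho)^\downarrow\}.$$
Then $h_t=g$ for all $t\geq\sum_sg(s)$.
\end{lem}

\begin{proof}
Each $h_t$ is a non-increasing integer function. Since $(g-\rho)^\downarrow=g$, induction gives $0\leq h_t\leq h_{t+1}\leq g$. Suppose $h_{t+1}=h_t$. Then $(h_t-\rho)^\downarrow\leq h_t$, and equality holds because $\sum_s\rho(s)=0$. So $h_t-\rho=h_t\circ\tilde S$ for some permutation $\tilde S$. By Lemma \ref{LemRigid}(1), $g-h_t$ is constant, and it vanishes at $r$. Hence $\sum_sh_t(s)$ grows by at least $1$ at each step until $h_t=g$.
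\end{proof}

\begin{proof}[Proof of Main Theorem \ref{M3}]
Reject $B$ unless it is invertible over $\ZZ$. Let $N$ be the sum of its entries.

Suppose for the moment that $B$ comes from a normalized induction with permutation $\pi$. Suppose also that we know indices $i,m\in\{1,\dots,n-1\}$ with $z_m=\beta_i$, and signs $\eps_0,\eps_n$ that make $\eps_0G_0$ and $\eps_nG_n$ non-increasing. Put $\eps_j=1$ for $0<j<n$. Then $c_m(a)=\chi(a\leq i)$, and Lemma \ref{LemInverse} gives all the $c_j$.

On tower $k$ the function $g=\sum_j\eps_jg_j$ is strictly decreasing by Lemma \ref{LemSeparate}, and \eqref{EqTower} lets us compute $\rho=g-g\circ S$. An orbit segment that avoids $J^\circ$ meets $J$ at most once, at $p$, and each of its stretches outside $J$ has fewer than $N$ points. So each $G_j$ is a sum of at most $2N$ terms, and $g(1)-g(r)\leq2(n+1)N$. By Lemma \ref{LemSort}, $2(n+1)N^2$ iterations recover $g$ up to a constant. The equation $g(Ss)=g(s)-\rho(s)$ then gives $S$, and \eqref{EqWord} gives $w_k$.

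Next we find a permutation. Sort the letters lexicographically by the pairs $(\min\TTT(a),\max\TTT(a))$, using $\preceq$, and list tied letters in decreasing order. Let $\pi^*(a)$ be the position of $a$ in this list. By Lemma \ref{LemOrder}, the ties are exactly the linked pairs, and $\pi^*$ orders all other pairs as $\pi$ does. So every inversion of $\pi$ is an inversion of $\pi^*$. A permutation is irreducible exactly when, for each $k<n$, it inverts some pair $a\leq k<b$. Hence $\pi^*$ is irreducible. By the proof of Main Theorem \ref{M2}, it produces $B$ with the same words.

The algorithm runs this procedure for all $4(n-1)^2$ choices of $(i,m,\eps_0,\eps_n)$. It discards a choice if some step is undefined, if the words do not have matrix $B$, if they have a common first letter, or if $\pi^*$ is reducible. It accepts a remaining choice if, for some integer $p$, the points $p,p+1,\dots,p+n$ and the computed words form a tower system for $\III_{\pi^*,B\mathbf 1}$, where $\mathbf 1$ is the vector of ones. This IET permutes $N$ unit intervals, so the test takes polynomial time, as do the earlier steps.

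If $B$ is the visitation matrix of an admissible induction, the correct choice is accepted, by Lemma \ref{LemResize} with $\mu=\mathbf 1$. If any choice is accepted, then Lemma \ref{LemResize} with rationally independent $\mu$ gives a normalized admissible induction with permutation $\pi^*$, matrix $B$ and the computed words. By Main Theorem \ref{M1}, these are the normalized words of every admissible induction with matrix $B$.
\end{proof}

\appendix

\section{Admissible Inductions}\label{SecA}

\begin{proof}[Proof of Lemma \ref{LemResize}]
The floors $T^tJ_j$, $0\leq t<|w_j|$, tile $I$. Their images under $T$ form a second tiling. The two tilings agree outside $J$, and inside $J$ each has exactly one tile for every $j$. Keep the order of the tiles in both, and change the length of every tile with index $j$ to $\mu_j$. The new tilings again agree outside one interval, the new $J$.

Define a map by translating each tile of the first new tiling onto the tile of the second that corresponds to its image under $T$. The floors in $I_a$ are consecutive, and their images are consecutive and in the same order. These $n$ groups of images are arranged according to $\pi$. The new map is therefore $\III_{\pi,B\mu}$, and by construction it has the required tower system.
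\end{proof}

\begin{proof}[Proof of Lemma \ref{LemSegments}]
We begin with a claim: if $x\in J^\circ$, $T^lx\in\DDD\cup\{p,q\}$ and $Tx,\dots,T^lx\notin J^\circ$, then $x\in\{z_1,\dots,z_{n-1}\}$. Suppose instead that $x$ is interior to some $J_j$, and let $r=|w_j|$. Then $T^rx\in J^\circ$, so $l<r$ and $T^lx$ is interior to a floor. A floor lies in one $I_a$, and is either contained in $J$ or disjoint from it. So its interior misses $\DDD\cup\{p,q\}$. This proves the claim.

For each $\beta\in\DDD$, Lemma \ref{LemKeane} gives a least $l\geq0$ with $T^{-l}\beta\in J^\circ$. By the claim this point is one of $z_1,\dots,z_{n-1}$. Different $\beta$ give different points because $T$ is i.d.o.c. This proves the first assertion.

Now let $e\in\{p,q\}$, and let $l\geq0$ be least with $T^{-l}e\in\EEE\cup J^\circ$. (If $e=\beta_n$, then $l=0$.) If $T^{-l}e\notin J^\circ$, we have found a backward segment of $e$. Otherwise the claim gives $T^{-l}e=z_j$ with $0<j<n$. The points $Tz_j,\dots,T^lz_j$ are not in $\EEE$, so $z_j,\dots,T^{l-1}z_j$ are not in $\DDD$. The forward segment of $z_j$ therefore passes through $e$, and its part from $e$ onward is a forward segment of $e$.
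\end{proof}

\end{document}
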